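\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{procedure}{Procedure}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\blk}[2]{#1^{\langle #2\rangle}}

\title[]{Finite-state transducibility of constant length substitution sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sequence $y$ is a transduct of a sequence $x$ if some finite-state transducer writes $y$ while reading $x$. We give an algorithm which decides this relation when $x$ is a uniformly recurrent automatic sequence and $y$ is any automatic sequence. The transducer may erase letters. In particular, equality of transducer degrees is decidable for fixed points of primitive constant length substitutions and their codings. The algorithm also describes all the speeds at which $y$ can be obtained from $x$. As examples, we find the speeds at which the Thue-Morse sequence reproduces itself, and we show that the Thue-Morse, paperfolding and Rudin-Shapiro sequences are pairwise incomparable.
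\end{abstract}

\section{Prologue}

In 2011 Endrullis, Hendriks and Klop \cite{EHK} proposed to compare infinite sequences by means of finite-state transducers. One writes $x\ge y$ if some transducer writes $y$ while reading $x$. The classes of the associated equivalence relation are the \emph{transducer degrees}. A basic question is whether $x\ge y$ can be decided for automatic sequences; see \cite{EKSW} and \cite{EKB} for the open problems of the area. Two partial results are relevant. The transducts of certain sparse sequences, such as $10^{0}10^{1}10^{4}10^{9}\cdots$, are described in \cite{EGHZ}. In \cite{STEM} it is shown that non-erasing transducers cannot connect non-periodic substitution sequences with multiplicatively independent eigenvalues. Neither result helps to compare two primitive substitutions of the same length.

Much more is known about sliding block codes. Coven, Dekking and Keane \cite{CDK} decide conjugacy for primitive substitutions of constant length by the following idea. Apply a high power of the first substitution, then the code, and then decode with the same power of the second substitution. Whatever its original size, the window shrinks to three letters, and a finite list of candidates remains. Another solution is given in \cite{CQY}, and \cite{DL} treats all minimal substitution subshifts.

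Here we carry this idea over to transducers. Say that a transducer has \emph{spacing} $\rho$ on $x$ if it has written $n/\rho+O(1)$ letters after reading $n$ letters. We consider two problems.

\begin{problem}\label{prob:a}
Let $x$ be a uniformly recurrent automatic sequence and let $y$ be an automatic sequence. Decide whether $x\ge y$.
\end{problem}

\begin{problem}\label{prob:b}
Suppose that $y$ is also uniformly recurrent, and is not periodic. List the spacings of all transducers which take $x$ to $y$.
\end{problem}

We solve both (Theorem \ref{th:main}). Uniform recurrence of the input is used throughout, and we do not settle the question for automatic inputs which lack it.

Three features of transducers are absent for block codes. First, a transducer writes at a varying speed. We show that in our situation it always has a rational spacing, and that up to powers of the length the denominator has a computable bound. Second, its state may depend on the whole past. We remove this memory by replacing $y$ with one of finitely many sequences of graphs, after which the idea of \cite{CDK} applies. Third, the numerator of the spacing cannot be bounded, so that no finite list of candidates exists. We show instead that the admissible numerators are defined by a formula of Presburger arithmetic, which can be written down from the two substitutions.

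\section{Transducers and standard forms}\label{sec:standard}

Sequences are indexed by $\mathbb N=\{0,1,\dots\}$ unless stated otherwise, and $x[i,j)$ is the word $x_i\cdots x_{j-1}$. \emph{Periodic} means ultimately periodic. A sequence is \emph{uniformly recurrent} if each of its subwords occurs with bounded gaps. It is then the right half of a point of a minimal two-sided subshift. The shift is denoted by $\sigma$.

A \emph{transducer} consists of a finite set $Q$, a state $q_0\in Q$, and maps $\delta:Q\times A\to Q$ and $\omega:Q\times A\to B^*$. On the input $x$ it passes through the states $q_{n+1}=\delta(q_n,x_n)$ and writes $\omega(q_0,x_0)\omega(q_1,x_1)\cdots$. Its \emph{clock} $p(n)$ is the number of letters written after reading $x[0,n)$. We let $\Sp(x,y)$ be the set of rational $\rho>0$ for which some transducer takes $x$ to $y$ with $p(n)=n/\rho+O(1)$.

Transducers can be composed, and their spacings then multiply. Adding or deleting a prefix can be done with spacing $1$. Let $\blk{x}{a}$ be the sequence whose $n$-th letter is the block $x[an,an+a)$. It is uniformly recurrent if $x$ is. One passes from $x$ to $\blk xa$ with spacing $a$, and back with spacing $1/a$. Hence
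\begin{equation}\label{eq:blocks}
\Sp(\blk{x}{a},\blk{y}{a'})=(a'/a)\,\Sp(x,y).
\end{equation}

A sequence is \emph{$L$-automatic} if it is a letter-to-letter image of a fixed point of a substitution of constant length $L\ge2$. We call a sequence \emph{standard} if it is a non-periodic fixed point of a primitive constant length substitution which is injective on letters. If $x$ is standard of length $L$, then so is $\blk xa$: apply the substitution to a block and cut the result into $L$ blocks. Moreover $\blk xL$ is $x$ with the letters renamed, so that
\begin{equation}\label{eq:scale}
L\cdot\Sp(x,y)=\Sp(x,y)\qquad\text{if $x$ is standard of length $L$.}
\end{equation}

We use the following known facts.

\smallskip

(A) (\cite{Cob}, \cite[Chapter 6]{AS}.) Put $(\partial_dx)_m=x_{Lm+d}$ for $0\le d<L$. A sequence is $L$-automatic if and only if it lies in a finite set closed under all $\partial_d$, and such a set can be computed. Shifts of an $L$-automatic sequence $x$ are $L$-automatic, and so is the sequence $(x_n,q_n)$ formed with the states of a finite automaton reading $x$.

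(B) (\cite{BHMV}, \cite{CRS}.) First-order statements about $(\mathbb N,+)$ and the letters of given $L$-automatic sequences are decidable. In particular one can decide whether an automatic sequence is periodic, and whether it has a uniformly recurrent tail, and one can find the period or the tail. A subset of $\mathbb N$ defined in Presburger arithmetic, that is, in $(\mathbb N,+)$ alone, is effectively a finite union of points and arithmetic progressions.

(C) (Recognizability, \cite{Mos}.) If $x$ is standard of length $L$, there is $C$ such that two occurrences of a word of length $C$ are always at a distance divisible by $L$.

(D) (\cite{Dek}.) The \emph{height} $h$ of a standard sequence $x$ is the largest divisor of $\gcd\{n:x_n=x_0\}$ coprime to $L$. The sequence $\blk xh$ has height one. If $x$ has height one and $\gcd(b,L)=1$, then $\sigma^b$ is minimal on the subshift of $x$. Thus each subword of $x$ occurs infinitely often in each residue class modulo $b$.

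\smallskip

The next lemma is a form of the usual minimization of an automaton; compare \cite{MY}.

\begin{lemma}\label{lem:standard}
Let $x$ be uniformly recurrent and $L$-automatic. One can compute $k$ and an injective primitive substitution, of length a power of $L$, which fixes $\blk{x}{L^k}$.
\end{lemma}

\emph{Proof:} Write $x=\phi(u)$ with $u=\zeta(u)$, where every letter occurs in $u$. Put $c\sim_kc'$ if $\phi\zeta^k(c)=\phi\zeta^k(c')$. The relation $\sim_{k+1}$ is determined by $\sim_k$, so we find $k$ and $i\ge1$ such that $\sim_k$ and $\sim_{k+i}$ coincide. Then $c\sim_kc'$ if and only if $\zeta^i(c)$ and $\zeta^i(c')$ are $\sim_k$-equivalent letter by letter. So $\zeta^i$ induces an injective substitution on the classes. It fixes the sequence of classes of $u$, which is $\blk x{L^k}$. This sequence is uniformly recurrent and contains all classes, so the substitution is primitive. \qed

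\begin{lemma}\label{lem:rec}
Let $x$ be standard of length $L$. One can compute $K$ such that, for every $k$, two occurrences of a word of length $KL^k$ are at a distance divisible by $L^k$.
\end{lemma}

\emph{Proof:} By (B) we can search for the constant $C$ in (C). Put $n_1=C$ and $n_{k+1}=L(n_k+2)$. Two occurrences of a word of length $n_{k+1}$ are at a distance $LD$ for an integer $D$. By injectivity they contain the images of two occurrences, at distance $D$, of a word of length $n_k$. By induction $L^k$ divides $D$. Finally $n_k+4\le(C+4)L^k$, so $K=C+4$ will do. \qed

\section{Automata over minimal sets}\label{sec:runs}

Let $\Omega$ be a minimal two-sided subshift, and let $(Q,\delta)$ be a finite automaton on its alphabet. A \emph{run} over $\xi\in\Omega$ is a sequence $s\in Q^{\mathbb Z}$ with $s_{n+1}=\delta(s_n,\xi_n)$ for all $n$. Let $\widetilde\Omega$ be the subshift of all such pairs $(\xi,s)$. The following lemma is in essence well known.

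\begin{lemma}\label{lem:runs}
\emph{(i)} There is $R_0$ such that the states of the automaton reading $\xi[0,\infty)$, from any initial state, agree from time $R_0$ on with a run over $\xi$.

\emph{(ii)} $\widetilde\Omega$ is a finite union of minimal sets.

\emph{(iii)} If $Z$ is one of these sets, then $Z(\xi)=\{s_0:(\xi,s)\in Z\}$ is a locally constant function of $\xi$.
\end{lemma}

\emph{Proof:} For a word $v$ let $Qv$ be the set of states which can be reached by reading $v$. Choose a word $v$ of $\Omega$ for which $r=|Qv|$ is least, and choose $R_0$ such that all words of $\Omega$ of length $R_0$ contain $v$. Then $|Qv'|=r$ for every word $v'$ of $\Omega$ of length at least $R_0$. Put $Q_n(\xi)=Q\,\xi[n-R_0,n)$. The set $Q\,\xi[n-R_0,n+1)$ is contained in $Q_{n+1}(\xi)$, and both have $r$ elements. So the letter $\xi_n$ maps $Q_n(\xi)$ bijectively onto $Q_{n+1}(\xi)$. It follows that there are exactly $r$ runs over $\xi$, one through each element of $Q_n(\xi)$. This proves (i). It also shows that the run with a given $s_0$ depends continuously on $\xi$.

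Let $Z\subseteq\widetilde\Omega$ be any closed invariant set. Since $Z$ is closed, $Z(\xi')\subseteq Z(\xi)$ for $\xi'$ near $\xi$. So $|Z(\xi)|$ is upper semicontinuous. It is also shift invariant, and hence constant by minimality. Therefore $Z(\xi)$ is locally constant, which proves (iii) and shows that $Z$ is open. We can thus remove minimal sets from $\widetilde\Omega$ one at a time, always leaving a closed invariant set. After at most $r$ steps nothing is left. \qed

\smallskip

A first consequence is a result of \cite{MSU}; see \cite{BGKPV} for other properties inherited by transducts.

\begin{corollary}\label{cor:ur}
If $x$ is uniformly recurrent, then the sequence $(x_n,q_n)$ has a uniformly recurrent tail, and so has every transduct of $x$.
\end{corollary}

\emph{Proof:} The first assertion follows from (i) and (ii). An infinite morphic image of a uniformly recurrent sequence is uniformly recurrent. \qed

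\begin{corollary}\label{cor:visit}
Let $E\subseteq Q$. There is $R_1$ with the following property. If the automaton reads a word of $\Omega$ of length $R_1$, from any initial state, and ends in $E$, then it was in $E$ at one of the $R_1$ earlier times.
\end{corollary}

\emph{Proof:} By (ii) there is $R_2$ such that a run which visits $E$ at all does so in every interval of $R_2$ consecutive times. By (i) we can take $R_1=R_0+R_2$. \qed

\section{Every transducer has a spacing}\label{sec:clock}

The proof of the next theorem compares lengths of return words, as is done in \cite{Dur} and \cite{KM}. Related rigidity results for maps without memory are in \cite{BS} and \cite{ST}.

\begin{theorem}\label{th:clock}
Let $x$ be $L$-automatic and let $y$ be $L'$-automatic, both uniformly recurrent, with $y$ non-periodic. Suppose that a transducer takes $x$ to $y$. Then $L$ and $L'$ are powers of the same integer, and the transducer has a rational spacing.
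\end{theorem}

\emph{Proof:} By Lemma \ref{lem:standard} we may assume that $y$ is standard of length $L'$. Let $K$ be its constant from Lemma \ref{lem:rec}. By (A) and Corollary \ref{cor:ur}, a tail of $(x_n,q_n)$ is $L$-automatic and uniformly recurrent. Cutting it into blocks as in Lemma \ref{lem:standard} gives a fixed point $u$ of a primitive substitution $\zeta$, whose length $\Lambda$ is a power of $L$. The corresponding tail of $y$ is $f(u)$ for a morphism $f$. For the assertion on the spacing it suffices to show that $|f(u[0,n))|=\gamma n+O(1)$ with $\gamma$ positive and rational.

By the Perron-Frobenius theorem there is $\gamma>0$ with $|f\zeta^k(c)|=(\gamma+o(1))\Lambda^k$ for every letter $c$. Fix $c=u_0$. For large $k$ let $i(k)$ be the largest integer with $K{L'}^{i(k)}\le|f\zeta^k(c)|$, and put $\lambda_k=\Lambda^k/{L'}^{i(k)}$. The numbers $\lambda_k$ are bounded away from $0$ and $\infty$.

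Let $v$ be one of the finitely many return words to $c$, that is, a word of $u$ running from one occurrence of $c$ to just before the next. The word $f\zeta^k(vc)$ occurs in $y$, and contains $f\zeta^k(c)$ twice at distance $|f\zeta^k(v)|$. By Lemma \ref{lem:rec},
\begin{equation}\label{eq:integer}
|f\zeta^k(v)|\,/\,{L'}^{i(k)}=\gamma\,|v|\,\lambda_k+o(1)\quad\text{is an integer.}
\end{equation}
So $(\lambda_k)$ has only finitely many limit points. Since $\log\lambda_k\equiv k\log\Lambda$ modulo $\log L'$, the ratio $\log\Lambda/\log L'$ is rational. This is the first assertion.

It follows that $\lambda_k$ takes only finitely many values. Along a subsequence on which it is constant, the integers in \eqref{eq:integer} converge, so the error term is eventually zero. Hence there is one $k$ with $|f\zeta^k(v)|=\gamma\Lambda^k|v|$ for all return words $v$. Thus $\gamma$ is rational, and $|f(u[0,n))|=\gamma n$ whenever $n=\Lambda^kn'$ with $u_{n'}=c$. These $n$ have bounded gaps. \qed

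\smallskip

A transducer with a spacing can be made to write on a fixed schedule.

\begin{lemma}\label{lem:sync}
Let $b/a\in\Sp(x,y)$. There are a finite automaton, passing through states $s_0,s_1,\dots$ on $x$, an integer $e\ge0$, and a map $F$ on the states, such that
$$y[a\mu,a\mu+a)=F(s_{b(\mu+e)})\qquad(\mu\ge0).$$
Each state carries a counter modulo $b$, which is $0$ in $s_0$ and is advanced by one at every transition.
\end{lemma}

\emph{Proof:} Let $|b\,p(n)-an|\le D$ for all $n$, and choose $e$ with $ae\ge a+D$. Let $s_n$ record $q_n$, the residue of $n$ modulo $b$, the integer $b\,p(n)-an$, and the last $ae+D$ letters written (or all of them, if there are fewer). These data can be updated from $x_n$. Transitions which do not occur on $x$ are defined arbitrarily, subject to the rule for the counter. For $n=b(\mu+e)$ we have $a\mu+a\le p(n)\le a\mu+ae+D$. So the required block is among the stored letters, at a place determined by $b\,p(n)-an$. \qed

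\smallskip

The next lemma restricts the places where two passages of the output can part after a long agreement.

\begin{lemma}\label{lem:closing}
Let $\rho=b/a\in\Sp(x,y)$, and let $\Omega$ be a minimal subshift over $A\times A$. For all large $R$ the following holds. Let $m\equiv m'\pmod a$, put $n=\lfloor\rho m\rfloor$ and $n'=\lfloor\rho m'\rfloor$, and assume $m,m',n,n'\ge R$. If
$$y[m-R,m)=y[m'-R,m')\quad\text{and}\quad y_m\ne y_{m'},$$
then the word $(x_{n+i},x_{n'+i})_{|i|\le R}$ does not occur in $\Omega$.
\end{lemma}

\emph{Proof:} Let two copies of the automaton of Lemma \ref{lem:sync} read pairs of letters. Let $E$ be the set of pairs of states with both counters $0$ and with different values of $F$. Take $R_1$ from Corollary \ref{cor:visit}, and let $R\ge R_1+b+be$ and $R\ge a(R_1+1)$.

Write $m=a\mu+r$ and $m'=a\mu'+r$ with $0\le r<a$. Then $n-b\mu=n'-b\mu'\in[0,b)$. The pair $(s_{b(\mu+e)},s_{b(\mu'+e)})$ lies in $E$, and the $R_1$ pairs of letters read just before it are part of the word in the statement. If that word occurs in $\Omega$, then the pair of states was in $E$ at most $R_1$ steps earlier. Because of the counters, this was $bi$ steps earlier for some $1\le i\le R_1$. So the blocks of $y$ with numbers $\mu-i$ and $\mu'-i$ differ. This contradicts $y[m-R,m)=y[m'-R,m')$. \qed

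\section{Denominators are bounded}\label{sec:denominator}

\begin{theorem}\label{th:denominator}
Let $x$ and $y$ be standard of the same length $L$. One can compute $a_0$ such that every $\rho\in\Sp(x,y)$ has the form $L^ib/a$ with $i\in\mathbb Z$, $a\le a_0$ and $\gcd(b,L)=1$.
\end{theorem}

\emph{Proof:} Let $x$ be fixed by $\alpha$ on $A$, and $y$ by $\beta$ on $B$. The proof has four steps.

\smallskip

Step 1. Recurrent pairs.

Consider the graph on $A\times A$ with an edge labelled $d$ from $(c,c')$ to $(\alpha(c)_d,\alpha(c')_d)$, for $0\le d<L$. Call a pair \emph{recurrent} if it lies in a strongly connected component which no edge leaves. Let $\tau$ be a common multiple of the periods of these components. The recurrent pairs split into finitely many classes on each of which $(\alpha\times\alpha)^\tau$ is primitive. So there are finitely many minimal subshifts $\Omega_1,\dots,\Omega_s$ such that, for every recurrent pair $\pi$ and every multiple $k$ of $\tau$, the word $(\alpha\times\alpha)^k(\pi)$ occurs in one of them.

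From every pair some path leads to a recurrent pair, and recurrent pairs lead only to recurrent pairs. Treating the pairs one after another, we find a single digit word $\mathbf d$ which leads every pair to a recurrent one. Hence, if the $\ell$-digit expansion of $j$ in base $L$ contains $\mathbf d$, then $(\alpha^\ell(c)_j,\alpha^\ell(c')_j)$ is recurrent for all $c,c'$.

\smallskip

Step 2. The constants.

Let $K$ be the constant of Lemma \ref{lem:rec} for $y$. Choose $g$ with $2^g>|B|$, and put
$$N=KL^g,\qquad \varepsilon=\frac1{4N|B|^2}.$$
Choose $\ell$ such that the proportion of digit words of length $\ell$ avoiding $\mathbf d$ is at most $\varepsilon/2$. Put $\theta=\varepsilon/(4L^\ell)$. Let $J\subset\mathbb R/\mathbb Z$ consist of the intervals $[jL^{-\ell},(j+1)L^{-\ell})$ for which the expansion of $j$ avoids $\mathbf d$, together with the $\theta$-neighbourhoods of the multiples of $L^{-\ell}$. So $J$ is a union of at most $2L^\ell$ arcs, whose lengths add up to at most $\varepsilon$. Put $M=2L^\ell/\varepsilon$. If $a\ge M$, then a coset of $\frac1a\mathbb Z/\mathbb Z$ has at most $\varepsilon a+2L^\ell\le2\varepsilon a$ points in $J$. All these constants are computable from $\alpha$ and $\beta$.

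\smallskip

Step 3. If $\rho=b/a\in\Sp(x,y)$ is in lowest terms and $a\ge M$, then $L$ divides $a$.

Take $R$ so large that Lemma \ref{lem:closing} holds for $\Omega_1,\dots,\Omega_s$. Take $k\ge\ell$ with $\tau\mid k-\ell$ and $\theta L^k>R+1$. For distinct letters $c,c'\in B$ let $r(c,c')$ be the first place where $\beta^k(c)$ and $\beta^k(c')$ differ. Call an integer $\mu$ \emph{bad} if
$$\rho\,\bigl(\mu+r(c,c')L^{-k}\bigr)\bmod 1\ \in\ J\qquad\text{for some }c\ne c'.$$
This depends only on $\mu$ modulo $a$. By Step 2, at most $2\varepsilon a|B|^2=a/(2N)$ residues are bad.

Let $\mu\equiv\mu'\pmod a$ be large and not bad. We claim that
\begin{equation}\label{eq:determined}
y_{\mu-1}=y_{\mu'-1}\quad\text{implies}\quad y_\mu=y_{\mu'}.
\end{equation}
Suppose not. Put $r=r(y_\mu,y_{\mu'})$, $m=L^k\mu+r$ and $m'=L^k\mu'+r$. Since $y=\beta^k(y)$, the letters $y_m$ and $y_{m'}$ differ, and the $L^k\ge R$ letters before them agree. The numbers $\rho m/L^k$ and $\rho m'/L^k$ differ by an integer, and their common fractional part is outside $J$. So $n=\lfloor\rho m\rfloor$ and $n'=\lfloor\rho m'\rfloor$ lie at the same place in two $\alpha^k$-blocks of $x$. Within these blocks they lie in the $\alpha^{k-\ell}$-blocks with the same number $j$, the expansion of $j$ contains $\mathbf d$, and the distance to the ends of these smaller blocks exceeds $R$. By Step 1 the word $(x_{n+i},x_{n'+i})_{|i|\le R}$ occurs in one of $\Omega_1,\dots,\Omega_s$. This contradicts Lemma \ref{lem:closing}, and proves \eqref{eq:determined}.

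As at most $a/(2N)$ residues are bad, there is $\mu_0$ such that none of $\mu_0+1,\dots,\mu_0+N-1$ is bad. By \eqref{eq:determined}, for large $\mu\equiv\mu_0\pmod a$ the word $y[\mu,\mu+N)$ is determined by its first letter. So there are at most $|B|$ such words. By Lemma \ref{lem:rec} each of them determines $\mu$ modulo $L^g$. Therefore
$$L^g/\gcd(a,L^g)\le|B|<2^g.$$
If $L$ did not divide $a$, some prime would divide $L$ to a higher power than it divides $a$. The $g$-th power of that prime would divide the left side, which is impossible.

\smallskip

Step 4. Conclusion.

Let $\rho\in\Sp(x,y)$, and let $a(i)$ be the reduced denominator of $\rho L^{-i}$. All these numbers $\rho L^{-i}$ lie in $\Sp(x,y)$, by \eqref{eq:scale}. For very negative $i$ the number $a(i)$ is coprime to $L$, and for large $i$ it is divisible by $L$. Choose $i$ with $L\nmid a(i-1)$ and $L\mid a(i)$. By Step 3, $a(i)\le L\,a(i-1)<LM$. The numerator of $\rho L^{-i}$ is coprime to $a(i)$, and hence to $L$. So we can take $a_0=LM$. \qed

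\section{Separated families and 2-block codes}\label{sec:families}

By \eqref{eq:blocks}, $b/a\in\Sp(x,y)$ if and only if $b\in\Sp(x,\blk ya)$. It therefore remains to study integer spacings coprime to $L$.

In this section $x$ and $y$ are standard, fixed by $\alpha$ and $\beta$ of the same length $L$. After passing to a common power we may assume that the first-letter map $\iota(c)=\beta(c)_0$ satisfies $\iota^2=\iota$.

\smallskip

\noindent{\bf Definition.} A \emph{separated family} for $y$ is a set $S$ of fixed points of $\beta$ such that distinct members differ at \emph{every} position, and one member agrees with $y$ from some position on. Its \emph{graph sequence} $w=w^S$ is given by
$$w_m=\{\eta_m\eta_{m+1}:\eta\in S\}.$$

A fixed point is determined by its first letter, so there are finitely many separated families, and by (B) they can be listed. Each $w_m$ is a set of edges of the factor graph of $y$ used in \cite{CDK}. No two of these edges start at the same letter. So a transducer reading $w$ can follow any one member of $S$, by keeping its current letter in memory. Hence
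\begin{equation}\label{eq:wy}
1\in\Sp(w^S,y).
\end{equation}

Let $C$ be the set of subsets of $B^2$. Define a substitution $\beta_*$ of length $L$ on $C$ by
$$\beta_*(\Gamma)_d=\{\beta(cc')[d,d+2):cc'\in\Gamma\}\qquad(0\le d<L).$$
Then $\beta_*(w^S)=w^S$. Let $\mathcal K_k$ be the set of maps $\Gamma\mapsto\beta_*^k(\Gamma)_r$ from $C$ to $C$, for $0\le r<L^k$. Since $\mathcal K_{k+1}$ is determined by $\mathcal K_k$, the finitely many distinct sets $\mathcal K_k$ can be listed.

\begin{theorem}\label{th:two-block}
Let $\gcd(b,L)=1$. Then $b\in\Sp(x,y)$ if and only if there are a separated family $S$ and an integer $k$ with the following property. For every $\kappa\in\mathcal K_k$ there are a map $\phi:A^2\to C$ and an integer $j\ge0$ such that
\begin{equation}\label{eq:code}
\kappa(w^S_{m+1})=\phi(x_{bm+j}x_{bm+j+1})\qquad\text{for all }m\ge0.
\end{equation}
\end{theorem}

\emph{Proof:} Suppose that \eqref{eq:code} holds. Then $w^S[L^k(m+1),L^k(m+2))=\beta_*^k(w^S_{m+1})$ is a function of a word of fixed length starting at position $bm$ of $x$. So $b/L^k\in\Sp(x,w^S)$, and $b\in\Sp(x,y)$ by \eqref{eq:wy} and \eqref{eq:scale}.

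For the converse, let $b\in\Sp(x,y)$ and take the automaton of Lemma \ref{lem:sync} with $a=1$. Let $\Omega$ be the minimal subshift of $x$, and let $\xi\in\Omega$ have right half $x$. By Lemma \ref{lem:runs} the states on $x$ eventually agree with a run $s$ over $\xi$, and $(\xi,s)$ lies in a minimal set $Z$. Consider all runs $s'$ with $(\xi,s')\in Z$ whose counter is $0$ at time $0$. Let $S$ be the set of their outputs
$$\eta(s')=\bigl(F(s'_{b(m+e)})\bigr)_{m\ge0}.$$

Step 1. $S$ is a separated family.

The member $\eta(s)$ eventually agrees with $y$. Let $s'$ be any of our runs. By minimality, $(\xi,s')$ is the limit of $\sigma^{n_i}(\xi,s)$ for some $n_i\to\infty$. The counter shows that $n_i=bm_i$ for large $i$, and then $\eta=\eta(s')$ is the limit of the sequences $y[m_i,\infty)$. Fix $k\ge1$. Since $\sigma^{n_i}\xi\to\xi$, Lemma \ref{lem:rec} shows that $L^k$ divides $n_i$, and hence $m_i$, for large $i$. So $\eta$ begins with $\beta^k(c)$ for some letter $c$. Here $\iota(c)=\iota^k(c)=\eta_0$, so $\eta$ begins with $\beta^{k-1}(\eta_0)$. As this holds for all $k$, the sequence $\eta$ is fixed by $\beta$.

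Let $\eta(s')\ne\eta(s'')$. The pair $(s',s'')$ is a run over $\xi$ of two copies of the automaton. By Lemma \ref{lem:runs}(ii) the two outputs therefore differ with bounded gaps. If these two fixed points agreed at a position $m$, they would agree on $[L^km,L^k(m+1))$ for every $k$. So they differ at every position.

\smallskip

Step 2. $w^S$ is given by a block code.

Put $n=b(m+e)$. The states of our runs at time $n$ are the elements of $Z(\sigma^n\xi)$ with counter $0$. Together with $\xi[n,n+b)$ they determine $w^S_m$. By Lemma \ref{lem:runs}(iii) there are $R$ and a map $\Phi$ with
$$w^S_m=\Phi\bigl(x[bm-R,bm+R)\bigr)\qquad(m\ge R).$$

Step 3. The window shrinks.

This is the argument of \cite[Section 5]{CDK}. Choose $k$ with $L^k\ge2R$, and let $\kappa\in\mathcal K_k$ belong to the position $r$. Then $\kappa(w^S_{m+1})=w^S_{L^k(m+1)+r}$ is obtained by applying $\Phi$ to the word of $x$ of length $2R$ starting at
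$$L^kbm+\bigl(b(L^k+r)-R\bigr).$$
Write the number in brackets as $L^kj+r'$ with $0\le r'<L^k$. Then $j\ge0$, and the word is $\alpha^k(x_{bm+j}x_{bm+j+1})[r',r'+2R)$. Neither $j$ nor $r'$ depends on $m$, which gives \eqref{eq:code}. \qed

\section{Arithmetic subsequences}\label{sec:arithmetic}

In \eqref{eq:code} everything is now taken from a finite list, except for the integers $b$ and $j$. For fixed $b$ and $j$ the equation can be checked by following the carries in the multiplication by $b$, as in \cite[Section 6.8]{AS}. The number of possible carries grows with $b$. We show that if the equation is true, then only a bounded number of them matter. For the related problem of constant arithmetic subsequences see \cite{DG}.

\begin{theorem}\label{th:arithmetic}
Let $x$ be standard of length $L$ and height one. Let $u_n=\phi(x_nx_{n+1})$ for a map $\phi:A^2\to C$, and let $w$ be an $L$-automatic sequence over $C$. One can compute a Presburger formula defining the set of all $(b,j)$ such that $b\ge1$, $\gcd(b,L)=1$ and
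$$u_{bm+j}=w_m\qquad\text{for all }m\ge0.$$
\end{theorem}

\emph{Proof:} Let $\mathcal U$ be the finite set of all sequences $(\phi'(x_nx_{n+1}))_n$ with $\phi':A^2\to C$. It is closed under the maps $\partial_d$, because $x=\alpha(x)$. Let $\mathcal W$ be a finite set containing $w$ and closed under the $\partial_d$. Fix $b$ coprime to $L$. Call a triple $(u',w',j)\in\mathcal U\times\mathcal W\times\mathbb N$ \emph{true} if $u'_{bm+j}=w'_m$ for all $m$. For each digit $d$ define its \emph{$d$-th successor} to be
\begin{equation}\label{eq:successor}
(\partial_{d'}u',\ \partial_dw',\ j'),\qquad\text{where } bd+j=Lj'+d',\quad 0\le d'<L.
\end{equation}
The equation of the triple at $Lm+d$ is the equation of its $d$-th successor at $m$. In particular the successors of a true triple are true.

\smallskip

Step 1. Periodic $u'$.

By (B) we know which $u'\in\mathcal U$ are periodic. Being uniformly recurrent, such a $u'$ is purely periodic, with a known period $P$. The truth of $(u',w',j)$ then depends only on $b$ and $j$ modulo $P$, and can be decided for each pair of residues. So it is expressed by a computable Presburger formula in $b$ and $j$.

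\smallskip

Step 2. If $u'$ is not periodic, then $(u',w',j)$ is true for at most one $j$.

Suppose it is true for $j_1<j_2$. Then $u'_n=u'_{n+j_2-j_1}$ for all $n\ge j_1$ with $n\equiv j_1\pmod b$. By (D), every subword of $x$ of length $j_2-j_1+2$ occurs at such a position. So the equality holds for all $n$, and $u'$ is periodic.

\smallskip

Step 3. Certificates.

Let $\mathcal P$ be a set of pairs $(u',w')$ with $u'$ non-periodic, and attach a number $j(u',w')\in\mathbb N$ to each of them. Call a triple \emph{covered} if it is true and has periodic first entry, or if it is $(u',w',j(u',w'))$ with $(u',w')\in\mathcal P$. We say that these data form a \emph{certificate} if for every $(u',w')\in\mathcal P$:
\begin{enumerate}
\item all $L$ successors of $(u',w',j(u',w'))$ are covered;
\item if $j(u',w')=0$, then $u'_0=w'_0$.
\end{enumerate}

By Step 2, the true triples with non-periodic first entry form a certificate, and it covers every true triple. Conversely, a triple covered by a certificate is true. If not, choose a covered triple $(u',w',j)$ whose equation fails at some $m$, first with $m$ least and then with $j$ least. The sequence $u'$ is non-periodic. Write $m=Lm'+d$. By (1) the $d$-th successor is covered, and its equation fails at $m'$. Minimality of $m$ gives $m=m'=d=0$. The successor then has $j'=\lfloor j/L\rfloor$, so minimality of $j$ gives $j=0$. This contradicts (2).

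\smallskip

Thus $(u,w,j)$ is true if and only if some certificate covers it. There are finitely many choices for $\mathcal P$, and they do not depend on $b$. For each choice the conditions are Presburger conditions on $b$, $j$ and the numbers $j(u',w')$. Indeed, in \eqref{eq:successor} the unknown $b$ is only multiplied by the constant $d$. We quantify existentially over the $j(u',w')$, take the disjunction over $\mathcal P$, and add the congruence condition $\gcd(b,L)=1$. \qed

\smallskip

{\bf Remark.} If no member of $\mathcal W$ is periodic, then every solution has $b\le|\mathcal U|\,|\mathcal W|$. For the $k$-fold successors of a true triple are true, and have non-periodic first entries. Their third entries are $\lfloor(br+j)/L^k\rfloor$ with $0\le r<L^k$, and these take at least $b$ values when $L^k\ge b$. Now apply Step 2.

\section{The decision problem}\label{sec:solution}

We can now solve Problems \ref{prob:a} and \ref{prob:b}.

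\begin{procedure}\label{proc}
Let $x$ be uniformly recurrent and automatic, and let $y$ be automatic.
\begin{enumerate}
\item If $y$ is periodic, answer yes. Otherwise, if $x$ is periodic or $y$ has no uniformly recurrent tail, answer no. In the remaining case replace $y$ by such a tail.
\item Pass to block sequences so that $x$ and $y$ are standard and $x$ has height one. If the two lengths are not powers of the same integer, answer no. Otherwise take powers of the substitutions to obtain a common length $L$.
\item Compute the bound $a_0$ of Theorem \ref{th:denominator}.
\item For each $a\le a_0$, list the separated families $S$ of $\blk ya$, the sets $\mathcal K_k$ and the maps $\phi$ of Theorem \ref{th:two-block}. Apply Theorem \ref{th:arithmetic} to each equation \eqref{eq:code}. This gives a Presburger formula for
$$P_a=\{b\ge 1:\gcd(b,L)=1,\ b\in\Sp(x,\blk ya)\}.$$
\item Answer yes if some $P_a$ is non-empty, and no otherwise.
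\end{enumerate}
\end{procedure}

\begin{theorem}\label{th:main}
Let $x$ be a uniformly recurrent automatic sequence and let $y$ be an automatic sequence. Procedure \ref{proc} decides whether $x\ge y$, and yields a transducer if there is one.

If $y$ is uniformly recurrent and non-periodic, then every transducer from $x$ to $y$ has a spacing. Moreover $\Sp(x,y)$ is a computable finite union of sets
$$\{\,r\,L^ib: i\in\mathbb Z,\ b\in P\,\},$$
where $r$ is a positive rational number and $P$ is a single positive integer or an arithmetic progression of positive integers.
\end{theorem}

\emph{Proof:} A periodic sequence is a transduct of every sequence, and has only periodic transducts. So step (1) is correct by Corollary \ref{cor:ur}, and it is effective by (B). Step (2) is justified by Lemma \ref{lem:standard}, (D) and Theorem \ref{th:clock}. It multiplies the set of spacings by a known rational number, by \eqref{eq:blocks}.

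In step (4), the condition of Theorem \ref{th:two-block} is a finite disjunction over $S$ and $\mathcal K_k$, of a finite conjunction over $\kappa$, of a finite disjunction over $\phi$, of statements ``there is $j$ satisfying \eqref{eq:code}''. The left side of \eqref{eq:code} is an automatic sequence, so Theorem \ref{th:arithmetic} applies to each of them. Passing to a power of the substitutions in Section \ref{sec:families} changes neither the height nor the condition $\gcd(b,L)=1$.

By Theorem \ref{th:clock}, $x\ge y$ if and only if $\Sp(x,y)$ is non-empty. For the standard forms, Theorem \ref{th:denominator}, \eqref{eq:blocks} and \eqref{eq:scale} give
$$\Sp(x,y)=\bigcup_{a\le a_0}\{L^ib/a:i\in\mathbb Z,\ b\in P_a\}.$$
By (B) each $P_a$ is a computable finite union of points and progressions. Given a solution of the equations \eqref{eq:code}, the first paragraph of the proof of Theorem \ref{th:two-block} constructs a transducer. \qed

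\begin{corollary}
It is decidable whether two automatic sequences, at least one of which is uniformly recurrent, have the same transducer degree.
\end{corollary}

\emph{Proof:} Let $x$ be uniformly recurrent, and decide whether $x\ge y$. If so, $y$ has a uniformly recurrent tail, and we apply the procedure to this tail and $x$. \qed

\section{The spacings of the Thue-Morse sequence}\label{sec:morse}

Let $t$ be the fixed point of $0\to01$, $1\to10$ starting with $0$, and let $\bar t$ be the other one. Let $\nu(n)$ be the exponent of $2$ in $n$. Put $\chi_1(n)=\nu(n)\bmod2$ for $n\ge1$, and $\chi_1(0)=0$. Then
\begin{equation}\label{eq:morse}
t_{n-1}+t_n\equiv1+\chi_1(n)\pmod2\qquad(n\ge1).
\end{equation}
So one passes between $t$ and $\chi_1$ with spacing $1$ in both directions.

\begin{proposition}\label{prop:morse}
$\Sp(t,t)=\{2^ib:i\in\mathbb Z,\ b\ge1\}$.
\end{proposition}

\emph{Proof:} Take the separated family $S=\{t,\bar t\}$. By \eqref{eq:morse}, $w^S_m$ is $\{00,11\}$ if $\chi_1(m+1)=1$, and is $\{01,10\}$ otherwise. For odd $b$ we have $\chi_1(m+1)=\chi_1(bm+b)$, which can be read from $t_{bm+b-1}t_{bm+b}$. So all odd $b$ are spacings, and by \eqref{eq:scale} so are all $2^ib$.

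Now suppose that $b/a\in\Sp(t,t)=\Sp(\chi_1,\chi_1)$ is in lowest terms, with $a=2^sa'$ and $a'>1$ odd. We use Lemma \ref{lem:closing}, taking for $\Omega$ the diagonal of the subshift of $\chi_1$. For large $k$ choose $m\equiv m'\equiv1\pmod{a'}$ with $\nu(m)=k$ and $\nu(m')=k+1$. Then $m\equiv m'\pmod a$, and $\chi_1$ differs at $m$ and $m'$ after agreeing on $R$ places. Since $a\nmid bm$, for $|i|\le R$ the integer $a(n+i)-bm$ is non-zero, and it has absolute value at most $a(R+1)$. So $\nu(n+i)$ is bounded independently of $k$, while $\nu(n'-n)\ge k-s$. Hence $\chi_1(n+i)=\chi_1(n'+i)$ for $|i|\le R$ when $k$ is large. This contradicts the lemma. \qed

\smallskip

So the numerators of the spacings are indeed unbounded. The example also shows that separated families are needed. The only other family is $\{t\}$, and by the Remark in Section \ref{sec:arithmetic} it accounts for only finitely many odd $b$.

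\section{Three incomparable sequences}\label{sec:three}

Let $\chi_2(n)$ be $0$ or $1$ according as the odd part of $n$ is $1$ or $3$ modulo $4$, and put $\chi_2(0)=0$. This is the paperfolding sequence. Put $\chi_3=\chi_1+\chi_2\bmod2$. Let $r_n$ be the parity of the number of occurrences of $11$ in the binary expansion of $n$, so that $r$ is the Rudin-Shapiro sequence. Comparing the expansions of $n-1$ and $n$ gives
$$r_{n-1}+r_n\equiv\chi_3(n)+n+1\pmod2\qquad(n\ge1).$$
So $r$ has the degree of $\chi_3$, just as $t$ has the degree of $\chi_1$.

Each $\chi\in\{\chi_1,\chi_2,\chi_3\}$ satisfies $\chi(nn')\equiv\chi(n)+\chi(n')$ for $n,n'\ge1$. Moreover, for $0<|i|<2^{k-1}$ the value $\chi(n+i)$ is the same for all positive multiples $n$ of $2^k$. The three sequences are $2$-automatic, uniformly recurrent and non-periodic.

\begin{proposition}
None of the Thue-Morse, paperfolding and Rudin-Shapiro sequences is a transduct of another.
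\end{proposition}

\emph{Proof:} Suppose that $\chi\ge\chi'$ for two of the $\chi_i$. By Theorem \ref{th:clock} there is a spacing $b/a$. Let $c=3$, $2$ or $6$ according as $\chi$ is $\chi_1$, $\chi_2$ or $\chi_3$. Then $\chi(c)=0$ and $\chi'(c)=1$. Take $m=a2^k$ and $m'=cm$, so that $n=b2^k$ and $n'=cn$. For any $R$ and large $k$, the sequence $\chi'$ differs at $m$ and $m'$ after agreeing on $R$ places, while $\chi(n+i)=\chi(n'+i)$ for all $|i|\le R$. This contradicts Lemma \ref{lem:closing} for the diagonal. \qed

\section{Epilogue}\label{sec:epilogue}

Theorem \ref{th:main} also decides transducibility between fixed points of primitive substitutions of non-constant length, provided that their Perron-Frobenius eigenvalues are integers. This follows from a construction of \cite[Section V]{Dek}. If the eigenvalue is $L$, choose positive integers $\ell(c)$ such that the $\ell$-values of the letters in the image of $c$ add up to $L\,\ell(c)$. Replace each letter $c$ by $(c,1)\cdots(c,\ell(c))$. The new sequence is uniformly recurrent, has the same transducer degree, and is fixed by a substitution of length $L$. The ternary Thue-Morse substitution $1\to123$, $2\to13$, $3\to2$ is an example.

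Our proof does not cover irrational eigenvalues. For Pisot substitutions it seems natural to look for spacings in the number field of the eigenvalue, with the carries of Section \ref{sec:arithmetic} taken in an order of that field.

For automatic inputs without uniform recurrence, already Theorem \ref{th:clock} fails, since a transducer can then treat long stretches of the input at different speeds. Theorem \ref{th:arithmetic} uses recurrence in an essential way as well, through fact (D).

Finally, we have made no attempt to keep the constants small, and we do not know the complexity of Problem \ref{prob:a}.

\end{document}
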